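\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfb}{\mathfrak b}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pic}{\mathrm{Pic}(\mcO_K)}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Snew}{{\mathcal F}_{2k}(N)}
\newcommand{\peter}[1]{\langle #1\rangle}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]

\begin{document}

\title[Traces of binary theta series]{Traces of binary theta series:\\
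A short proof of the exact formula for average $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In this paper we give a short proof of the exact formula of Michel and
Ramakrishnan \cite[Theorem 1]{MR} for an average of central Rankin--Selberg
$L$-values. It uses only textbook facts, and treats all weights and all class
group characters at once.

We begin with the notation. Fix $K=\Q(\sqrt{-D})$, where $-D<0$ is an odd
fundamental discriminant. Let $\chi$ be its quadratic character, $h$ its class
number and $2u$ its number of units. For $A\in\Pic$ and $n\geq1$, let $r_A(n)$
count the integral ideals of norm $n$ in $A$, and put $r_A(0)=1/2u$. For a
character $\Psi$ of $\Pic$, put
\[
r_\Psi(n)=\sum_A\Psi(A)r_A(n),\quad
\theta_A(z)=\sum_{n\geq0}r_A(n)q^n,\quad
g_\Psi=\sum_A\Psi(A)\theta_A .
\]
Here $z=x+iy$ lies in the upper half plane $\mcH$, and $q=e(z)=\exp(2\pi iz)$.
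For the trivial character $1_K$ we write $R(n)$ and $g_1$ in place of
$r_\Psi(n)$ and $g_\Psi$.

Let $N$ be a prime inert in $K$, and let $\Snew$ be the set of normalized
newforms $f=\sum a_n(f)q^n$ of weight $2k$ on $\Gamma_0(N)$. As in \cite{GZ},
we set
\[
L(s,f,\Psi)=L^{(N)}(2s-2k+1,\chi)\sum_{n\geq1}a_n(f)r_\Psi(n)n^{-s},
\]
where $L^{(N)}$ lacks the Euler factor at $N$. The center is $s=k$. The
Petersson product in level $C$ is
\[
\peter{F,f}_C=\int_{\Gamma_0(C)\backslash\mcH}F(z)\overline{f(z)}\,y^{2k-2}\,dx\,dy,
\]
and we omit the subscript when $C=N$. Let $d(n)$ be the number of divisors of
$n$, let $\sigma_N(n)$ be the sum of those prime to $N$, and let $P_{k-1}$ be
the Legendre polynomial. Since $\chi(-N)=1$, we may fix a prime ideal $\mfq$
whose norm is congruent to $-N$ modulo $D$.

\begin{Theorem}[Michel--Ramakrishnan]\label{main}
For all integers $k,m\geq1$ and every character $\Psi$ of $\Pic$,
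\begin{multline}\label{identity}
\frac{(2k-2)!\,D^{1/2}u^2}{2\pi(4\pi)^{2k-1}}
\sum_{f\in\Snew}\frac{L(k,f,\Psi)}{\peter{f,f}}\,a_m(f)\\
=-\delta\frac{12h^2}{N-1}\sigma_N(m)+uh\,m^{k-1}r_\Psi(m)
+u^2m^{k-1}\sum_{1\leq n\leq mD/N}\Phi_k(n,\Psi,N),
\end{multline}
where $\delta=1$ if $(k,\Psi)=(1,1_K)$ and $\delta=0$ otherwise. For $nN<mD$,
\begin{equation}\label{Phi}
\Phi_k(n,\Psi,N)=d((n,D))\,\delta_1\,R(n)\,r_\Psi(mD-nN)\,
P_{k-1}\Bigl(1-\frac{2nN}{mD}\Bigr).
\end{equation}
Here $\delta_1=1$ if $D$ is prime, or if there are integral ideals $\mfa,\mfb$
of norms $mD-nN$ and $n$ such that the class of $\mfa\mfb\mfq$ is a square;
otherwise $\delta_1=0$. For $nN=mD$, which occurs only when $N\mid m$,
\begin{equation}\label{Phiend}
\Phi_k(n,\Psi,N)=
\begin{cases}
(-1)^{k-1}\,\dfrac hu\,\Psi(\mfq)\,r_\Psi(m/N)&\text{if }\Psi^2=1_K,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{Theorem}

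For prime $D$ this is exactly the formula of \cite{MR}. For composite $D$ we
have corrected two slips in the arXiv version of that paper. There $\delta_1$
also carries the condition $\Psi^2=1_K$, and \eqref{Phi} is also used at the
end point $nN=mD$. The examples in Section 3 show that both corrections are
necessary. Neither affects the following immediate consequence.

\begin{Corollary}[Stability, \cite{MR}]
If $N>mD$, the left side of \eqref{identity} equals
\[
uh\,m^{k-1}r_\Psi(m)-\delta\frac{12h^2}{N-1}\sigma_N(m).
\]
\end{Corollary}

\subsection{Earlier proofs}
Michel and Ramakrishnan expand, in a basis of newforms, a kernel which they
quote from Gross and Zagier \cite[Chapter IV]{GZ}, Gross \cite{Gross} and
Hatcher \cite{Hatcher}. Most of the work lies in the computation of that
kernel. One multiplies $\theta_A$ by a non-holomorphic Eisenstein series of
weight $2k-1$, and takes the trace from level $ND$ to level $N$ by transforming
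each factor at every cusp. This produces an Eisenstein series for each
factorization of $D$. One computes their Fourier expansions, applies
holomorphic projection, and converts the resulting divisor sums, twisted by
genus characters, into counts of ideals. The old forms are then removed in
\cite{MR} by means of the root number of a Rankin--Selberg $L$-function.

Two other methods give formulas of this kind in greater generality. Feigon and
Whitehouse \cite{FW} combine a relative trace formula with an explicit form of
Waldspurger's formula. Nelson \cite{Nelson} follows Goldfeld and Zhang
\cite{GoZh}, who use Poincar\'e series, functional equations of additive twists
and hypergeometric integrals. Nelson's theorem assumes weight at least $4$, as
does the recent treatment of that method by Lawson and Lilienfeldt \cite{LL}.

\subsection{The present proof}
We take as kernel
\begin{equation}\label{kernel}
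G=\Tr^{ND}_N\,[\,g_\Psi(z),\,g_1(Nz)\,],
\end{equation}
where $[\ ,\ ]$ is the Rankin--Cohen bracket of order $k-1$. It is holomorphic
from the start. Since $g_1$ is an Eisenstein series, $\peter{G,f}$ is the
central value, up to a constant. For everything else we regard $g_1$ as the sum
of the $\theta_B$, and we keep the two factors of the bracket together.

Each $[\theta_A(z),\theta_B(Nz)]$ is attached to a lattice of rank $4$, whose
discriminant group is a sum of planes over $\F_p$, one for each $p\mid ND$. Its
trace to any lower level can be read off from the isotropic vectors of these
planes (Lemma \ref{trace}). At the primes dividing $D$, this gives the right
side of \eqref{identity} directly as a count of ideals. At the prime $N$, the
same lemma removes the old forms.

We therefore need no family of Eisenstein series indexed by the divisors of
$D$, no twisted divisor sums, no holomorphic projection and no root number. The
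only Fourier expansion of an Eisenstein series in the computation of $G$ is
Hecke's, in weight one and at the cusp $\infty$.

\subsection{Acknowledgement of sources}
The closest earlier argument known to us is that of Darmon, Harris, Rotger and
Venkatesh \cite[\S2]{DHRV}. They use the adelic Weil representation to compute
the trace of a product of two theta series, in weight $2$ and with $-N$ a
square modulo $D$, and they relate it to Heegner points. Traces of theta series
of general lattices were studied by B\"ocherer, Funke and Schulze-Pillot
\cite{BFS}. Lemma \ref{trace} is a formula of their kind, and we claim no
novelty for it. That the kernel is a combination of quaternary theta series is
one of the conclusions of \cite{Gross,Hatcher}. The bracket is Cohen's
\cite{Cohen}, the proof of its covariance by a contour integral is due to
Kobayashi and Pevzner \cite{KP}, and the unfolding of a bracket goes back to
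Rankin and Zagier \cite{Zagier}. Our contribution is to combine these ideas
into a direct proof of Theorem \ref{main}.

\section{The case of weight $2$}

The mechanism is easiest to see when $k=1$ and $D$ is prime. This section is
only an illustration; the proof in Section 2 does not depend on it.

The bracket is now a product, and $4u^2\theta_A(z)\theta_B(Nz)$ is the theta
series $\Theta_\Lambda$ of a lattice $\Lambda$. The plane over $\F_D$ in its
discriminant group has two isotropic lines. Their preimages are two even
lattices $\Lambda_+$ and $\Lambda_-$ which meet in $\Lambda$. The trace to
level $N$ has $D+1$ terms. One of them counts the vectors of
$\Lambda_+\cap\Lambda_-$, and by Poisson summation the other $D$ together count
those of $\Lambda_+\cup\Lambda_-$. Thus
\[
\Tr^{ND}_N\Theta_\Lambda=\Theta_{\Lambda_+}+\Theta_{\Lambda_-}.
\]
The vectors of norm $m$ in $\Lambda_+\cup\Lambda_-$ come from pairs of ideals
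of norms $mD-nN$ and $n$. They are counted twice exactly when $D\mid n$, which
explains the factor $d((n,D))$.

The plane over $\F_N$ has no isotropic line, and its Gauss sum has the opposite
sign. The same computation then gives
$\Tr^{ND}_D\Theta_\Lambda=\Theta_\Lambda-\Theta_\Lambda=0$. In higher weight it
is this cancellation that disposes of the old forms.

\section{Proof of the exact formula for all $k\geq1$}

\subsection{Preliminaries}
For $\gamma=\smat abcd\in\SL_2(\R)$ put $j_\gamma(z)=cz+d$ and
$(F|_w\gamma)(z)=j_\gamma(z)^{-w}F(\gamma z)$. A slash without subscript has
weight $2k$. Let $S=\smat0{-1}10$ and $T=\smat1101$. We write $M_{2k}(C)$ and
$S_{2k}(C)$ for the modular forms and the cusp forms on $\Gamma_0(C)$. For
$C\mid ND$ and $F\in M_{2k}(ND)$, the trace $\Tr^{ND}_CF\in M_{2k}(C)$ is the
sum of the $F|\gamma$ over $\gamma\in\Gamma_0(ND)\backslash\Gamma_0(C)$. It
satisfies
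\begin{equation}\label{adjoint}
\peter{\Tr^{ND}_CF,\varphi}_C=\peter{F,\varphi}_{ND}
\qquad(\varphi\in S_{2k}(C)).
\end{equation}
We shall quote the following four classical facts.

\medskip
\noindent(a) {\it Theta series} (\cite[\S4.9]{Miyake}). Let $\Lambda$ be a
lattice of rank $2$ with a positive definite quadratic form $Q:\Lambda\to\Z$.
Let $\Lambda^*$ be its dual for the pairing
$(\xi,\eta)=Q(\xi+\eta)-Q(\xi)-Q(\eta)$. For $\mu\in\Lambda^*/\Lambda$ put
$\vartheta_\mu=\sum_{\xi\in\mu}q^{Q(\xi)}$, where $q^t=e(tz)$. Poisson
summation gives
\[
\vartheta_\mu|_1S=\frac{-i}{|\Lambda^*/\Lambda|^{1/2}}
\sum_{\nu\in\Lambda^*/\Lambda}e(-(\mu,\nu))\,\vartheta_\nu .
\]
Each $\theta_A$ is a modular form of weight $1$ and character $\chi$ on
$\Gamma_0(D)$, and $\theta_A(-1/Dz)=-i\sqrt D\,z\,\theta_A(z)$.

\medskip
\noindent(b) {\it Eisenstein series} (Hecke; see \cite[\S7.2]{Miyake},
\cite[\S9]{Shimura}). For odd $w\geq1$ and large $\Re s$, put
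\[
\E_w(z,s)=\frac12\sum_{\substack{c,d\in\Z\\ D\mid c,\ (d,D)=1}}
\frac{\chi(d)\,y^s}{(cz+d)^w\,|cz+d|^{2s}}.
\]
This extends to a smooth function on $\mcH\times\C$, holomorphic in $s$. It has
{\it moderate growth}: it is $O((y+y^{-1})^\kappa)$ on $\mcH$ for some
$\kappa$, locally uniformly in $s$. Moreover
\begin{equation}\label{hecke}
\E_1(z,0)=L(1,\chi)+\frac{2\pi}{\sqrt D}\sum_{n\geq1}\sum_{d\mid n}\chi(d)q^n
=\frac{2\pi}{\sqrt D}\,g_1(z).
\end{equation}

\medskip
\noindent(c) {\it Genera} (Gauss; see \cite[\S\S3, 7]{Cox}). There are
$2h/d(D)$ squares in $\Pic$. The class of an integral ideal prime to $D$ is a
square if and only if its norm is a square modulo $D$.

\medskip
\noindent(d) {\it Newforms} (\cite[Chapter 4]{Miyake}). The set $\Snew$ is an
orthogonal basis of the orthogonal complement, in $S_{2k}(N)$, of the old forms
$\varphi(z)$ and $\varphi(Nz)$ with $\varphi\in S_{2k}(1)$. Holomorphic
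Eisenstein series are orthogonal to cusp forms. In weight $2$ one has
$M_2(N)=S_2(N)\oplus\C E$, where $E$ is the Eisenstein series
$\frac{N-1}{24}+\sum_{m\geq1}\sigma_N(m)q^m$.

\medskip
Now put $\partial=\frac1{2\pi i}\frac{\partial}{\partial z}$. For smooth
functions $\phi_1,\phi_2$ on $\mcH$, define
\[
[\phi_1,\phi_2]=\sum_{j=0}^{k-1}(-1)^j\binom{k-1}{j}^2\,
\partial^{k-1-j}\phi_1\cdot\partial^j\phi_2 .
\]
Rodrigues' formula and the Leibniz rule give
\[
P_{k-1}(X)=\sum_{j=0}^{k-1}\binom{k-1}j^2
\Bigl(\frac{X+1}2\Bigr)^{k-1-j}\Bigl(\frac{X-1}2\Bigr)^j .
\]
Hence, for $m>0$ and real $t$,
\begin{equation}\label{legendre}
[q^{m-t},q^t]=m^{k-1}P_{k-1}(1-2t/m)\,q^m .
\end{equation}
The bracket is covariant:
\begin{equation}\label{cov}
[\phi_1,\phi_2]\,|\,\gamma=[\phi_1|_1\gamma,\ \phi_2|_1\gamma]
\qquad(\gamma\in\SL_2(\R)).
\end{equation}
Indeed, if the $\phi_i$ are holomorphic, Cauchy's formula shows that
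$[\phi_1,\phi_2](z)$ is a constant multiple of
\[
\oint\!\!\oint\phi_1(\zeta_1)\phi_2(\zeta_2)\,
\frac{(\zeta_2-\zeta_1)^{k-1}\,d\zeta_1\,d\zeta_2}{(\zeta_1-z)^k(\zeta_2-z)^k},
\]
taken over small circles around $z$. Applying $\gamma$ to $\zeta_1,\zeta_2,z$
multiplies the fraction by
$j_\gamma(z)^{2k}j_\gamma(\zeta_1)^{-1}j_\gamma(\zeta_2)^{-1}$, which gives
\eqref{cov}. For smooth $\phi_i$, both sides of \eqref{cov} at $z$ depend only
on the numbers $(\partial^j\phi_i)(\gamma z)$ with $j<k$. So we may replace the
$\phi_i$ by holomorphic polynomials.

By (a) and \eqref{cov}, the functions
\[
F_{A,B}=[\theta_A(z),\theta_B(Nz)]\qquad(A,B\in\Pic)
\]
lie in $M_{2k}(ND)$. If $k>1$ they are cusp forms, since then $[1,1]=0$. The
kernel \eqref{kernel} is
\[
G=\sum_{A,B}\Psi(A)\,\Tr^{ND}_NF_{A,B}\ \in M_{2k}(N).
\]

\subsection{The trace}
Fix $A$ and $B$. Choose integral ideals $\mfa\in A^{-1}$ and $\mfb\in B^{-1}$
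whose norms $a$ and $b$ are prime to $D$. For every $n\geq0$ there are
$2u\,r_A(n)$ elements $\alpha\in\mfa$ with $|\alpha|^2=an$, and similarly for
$\mfb$. Consider the lattice
\[
\Lambda=\mfa\oplus\mfb,\qquad
Q(\alpha,\beta)=\frac{|\alpha|^2}a+N\frac{|\beta|^2}b .
\]
The different of $K$ is generated by $\omega=\sqrt{-D}$, so
$\Lambda^*=\omega^{-1}\mfa\oplus(N\omega)^{-1}\mfb$. The group
$V=\Lambda^*/\Lambda$ has order $(ND)^2$, and $Q$ induces a nondegenerate
quadratic form $V\to\Q/\Z$. Both $V$ and this form are killed by the
square-free integer $ND$.

For $t\mid ND$ let $V_t$ be the $t$-torsion of $V$. It has order $t^2$. It is
the orthogonal sum of the $V_p$ with $p\mid t$, and we write
$\mu=\sum_p\mu_p$ accordingly. On $V_t$ we have $t^2Q=NDQ=0$, and hence $tQ=0$.
In particular, $Q(\mu)=0$ if and only if $Q(\mu_p)=0$ for all $p$.

Each $(V_p,pQ)$ is a nondegenerate quadratic plane over $\F_p$. Put $\eps_p=1$
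if it is hyperbolic and $\eps_p=-1$ if it is anisotropic. We claim that
\begin{gather}
\eps_N=-1,\label{epsN}\\
\eps_p=1\text{ for all }p\mid D\iff AB\mfq\text{ is a square in }\Pic.
\label{epsD}
\end{gather}
Indeed, $V_N$ consists of the classes of the $(0,\beta/N)$ with $\beta\in\mfb$,
and $NQ(0,\beta/N)$ is the norm of $\beta\mfb^{-1}$. As $N$ is inert, it divides
this norm only if $\beta\in N\mfb$. This proves \eqref{epsN}. Next,
$V_D=\omega^{-1}\Lambda/\Lambda$. Its $D^2$ elements are the classes of
$\omega^{-1}(aX,bY)$ with $X,Y\in\Z/D$, since these classes are distinct. On
them $Q=(aX^2+NbY^2)/D$. So for $p\mid D$ we have $\eps_p=1$ exactly when $-Nab$
is a square modulo $p$. Since $-Nab$ is congruent modulo $D$ to the norm of
$\mfa\mfb\mfq$, \eqref{epsD} follows from (c).

A class $\mu\in V$ has components $\mu',\mu''$ in the discriminant groups of
the two summands of $\Lambda$. Put
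$\Theta_\mu=[\vartheta_{\mu'},\vartheta_{\mu''}]$, so that
$\Theta_0=4u^2F_{A,B}$. By (a) and \eqref{cov},
\begin{equation}\label{ST}
\Theta_\mu|T=e(Q(\mu))\,\Theta_\mu,\qquad
\Theta_\mu|S^{\pm1}=\frac{-1}{ND}\sum_{\nu\in V}e(-(\mu,\nu))\,\Theta_\nu .
\end{equation}
Here $S^{-1}=-S$ acts as $S$ does, because the weight is even.

\begin{Lemma}\label{trace}
For every $t\mid ND$,
\[
\Tr^{ND}_{ND/t}\,\Theta_0=\sum_{\substack{\mu\in V_t\\Q(\mu)=0}}\
\prod_{p\mid t}\bigl(\eps_p+\mathbf 1_{\mu_p=0}\bigr)\,\Theta_\mu .
\]
In particular, the trace vanishes if $\eps_p=-1$ for some $p\mid t$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{trace}]
The form $pQ$ on $V_p$ is equivalent either to $XY$ or to the norm of
$\F_{p^2}$. It therefore takes each nonzero value $p-\eps_p$ times. Hence, for
$p\nmid c$,
\begin{equation}\label{gauss}
\sum_{\nu\in V_p}e(-cQ(\nu))=p^2-p(p-\eps_p)=\eps_p\,p .
\end{equation}

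For $v\mid t$ and $0\leq j<v$, put $c=ND/v$ and
\[
\gamma_{v,j}=ST^{-c}S^{-1}T^j=\begin{pmatrix}1&j\\c&cj+1\end{pmatrix}
\in\Gamma_0(ND/t).
\]
The cosets in $\Gamma_0(ND)\backslash\Gamma_0(ND/t)$ are classified by their
bottom rows in $\prod_{p\mid t}\mathbb P^1(\F_p)$. The bottom row of
$\gamma_{v,j}$ is $(0:1)$ at $p\nmid v$ and $(1:j+c^{-1})$ at $p\mid v$. So the
$\gamma_{v,j}$ represent each coset exactly once.

By \eqref{ST},
\[
\Theta_0|\gamma_{v,j}=\frac1{(cv)^2}\sum_{\mu\in V}e(jQ(\mu))\,\Theta_\mu
\sum_{\nu\in V}e\bigl(-cQ(\nu)-(\mu,\nu)\bigr).
\]
Factor the inner sum along $V=V_c\oplus V_v$. As $cQ=0$ on $V_c$, the sum over
$V_c$ is $c^2$ if $\mu\in V_v$ and is $0$ otherwise. For $\mu\in V_v$, the sum
of $e(jQ(\mu))$ over $j$ is $v$ if $Q(\mu)=0$ and is $0$ otherwise. Finally, let
$\mu\in V_v$ satisfy $Q(\mu)=0$. Then $\mu=c\lambda$ with $\lambda\in V_v$ and
$Q(\lambda)=0$, so that $cQ(\nu)+(\mu,\nu)=cQ(\nu+\lambda)$. By \eqref{gauss},
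the sum over $\nu\in V_v$ is then $v\prod_{p\mid v}\eps_p$. Altogether,
\[
\sum_{j=0}^{v-1}\Theta_0|\gamma_{v,j}
=\Bigl(\prod_{p\mid v}\eps_p\Bigr)
\sum_{\substack{\mu\in V_v\\Q(\mu)=0}}\Theta_\mu .
\]
An element $\mu\in V_t$ lies in $V_v$ exactly when $\mu_p=0$ for all
$p\mid t/v$. So summing over $v\mid t$ gives the formula. If $\eps_p=-1$, then
$Q(\mu)=0$ forces $\mu_p=0$, and the factor at $p$ vanishes.
\end{proof}

\subsection{The average formula}
It remains to find the Fourier coefficients of $G$, and its inner products with
old forms and with newforms. The first two are the cases $t=D$ and $t=N$ of
Lemma \ref{trace}. For $\ell,n\geq0$, put
\[
\rho(\ell,n)=d((n,D))
\sum_{\substack{A,B\\ AB\mfq\text{ a square}}}\Psi(A)\,r_A(\ell)\,r_B(n).
\]

\begin{Lemma}\label{coeff}
For $m\geq1$,
\[
a_m(G)=m^{k-1}\sum_{0\leq n\leq mD/N}\rho(mD-nN,n)\,
P_{k-1}\Bigl(1-\frac{2nN}{mD}\Bigr).
\]
If $k=1$, then $a_0(G)=\rho(0,0)$.
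\end{Lemma}

\begin{Lemma}\label{old}
The form $G$ is orthogonal to the old forms in $S_{2k}(N)$.
\end{Lemma}

\begin{Lemma}\label{new}
For $f\in\Snew$,
\[
\peter{G,f}=\frac{(2k-2)!\,D^{1/2}}{2\pi(4\pi)^{2k-1}}\,L(k,f,\Psi).
\]
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{coeff}]
Take $t=D$ in Lemma \ref{trace}. By \eqref{epsD}, the trace of $\Theta_0$
vanishes unless $AB\mfq$ is a square. In that case it is a sum over the vectors
$\xi=\omega^{-1}(\alpha,\beta)$ with $(\alpha,\beta)\in\Lambda$ and
$m=Q(\xi)\in\Z$. Write $|\alpha|^2=a\ell$ and $|\beta|^2=bn$, so that
$\ell+nN=mD$. Each such pair $(\ell,n)$ comes from $4u^2r_A(\ell)r_B(n)$
vectors.

Let $\mu$ be the class of $\xi$, and let $\mfp$ be the prime ideal above
$p\mid D$. Then $\mu_p=0$ means that $\alpha\in\mfp\mfa$ and
$\beta\in\mfp\mfb$, that is, that $p$ divides $\ell$ and $n$. Since
$\ell+nN=mD$, this amounts to $p\mid n$. So $\xi$ contributes
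$d((n,D))\,[q^{\ell/D},q^{nN/D}]$. Now apply \eqref{legendre} when $m\geq1$,
multiply by $\Psi(A)/4u^2$, and sum over $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{old}]
Take $t=N$ in Lemma \ref{trace}. By \eqref{epsN} and \eqref{adjoint}, every
$F_{A,B}$ is orthogonal, in level $ND$, to $S_{2k}(D)$. Let
$\varphi\in S_{2k}(1)$. Then $F_{A,B}$ is orthogonal to $\varphi(z)$ and to
$\varphi(Dz)$.

The matrix $W=(ND)^{-1/2}\smat0{-1}{ND}0$ normalizes $\Gamma_0(ND)$, so it
preserves $\peter{\ ,\ }_{ND}$. By (a),
\[
\theta_A(z)|_1W=-iN^{1/2}\theta_A(Nz),\qquad
\theta_B(Nz)|_1W=-iN^{-1/2}\theta_B(z).
\]
Thus $F_{A,B}|W=(-1)^kF_{B,A}$ by \eqref{cov}, while
$\varphi(Nz)|W=(D/N)^k\varphi(Dz)$. Hence $F_{A,B}$ is orthogonal to
$\varphi(Nz)$ as well. The lemma follows from \eqref{adjoint} with $C=N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{new}]
Put
\[
\E^*_s(z)=N^{-s}\E_1(Nz,s)+N^{-1-2s}\E_1(z,s),
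\]
and suppose first that $\Re s$ is large. The first summand is the part of the
series $\E_1(z,s)$ in which $ND\mid c$. Since $\chi(N)=-1$, the second summand
cancels the terms of the first in which $N\mid d$. Extracting the greatest
common divisor of $c$ and $d$, we obtain
\[
\E^*_s=L^{(N)}(1+2s,\chi)\sum_\gamma\chi(d)\,y^s|_1\gamma ,
\]
where $\gamma=\smat{*}{*}{c}{d}$ runs over
$\{\pm T^n\}\backslash\Gamma_0(ND)$. As $g_\Psi|_1\gamma=\chi(d)g_\Psi$, it
follows from \eqref{cov} that
\[
[g_\Psi,\E^*_s]=L^{(N)}(1+2s,\chi)\sum_\gamma\,[g_\Psi,y^s]\,|\,\gamma .
\]
Since $\partial y=-1/4\pi$, we have
\[
[q^n,y^s]=q^n\sum_{j=0}^{k-1}b_j(s)\,\frac{n^{k-1-j}\,y^{s-j}}{(4\pi)^j},
\qquad b_j(s)=\binom{k-1}j^2\,\prod_{l=0}^{j-1}(s-l).
\]
Unfold the Petersson product to the strip $0\leq x\leq1$, and integrate first
over $x$ and then over $y$. This gives
\begin{equation}\label{unfold}
\peter{[g_\Psi,\E^*_s],f}_{ND}=\frac{L(k+s,f,\Psi)}{(4\pi)^{2k-1+s}}
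\sum_{j=0}^{k-1}b_j(s)\,\Gamma(2k-1+s-j).
\end{equation}

Termwise differentiation and analytic continuation give
\[
4\pi y\,\partial\E_w(z,s)=w\,\E_w(z,s)-(w+s)\,y\,\E_{w+2}(z,s-1).
\]
So by (b) all the $\partial^j\E^*_s$ have moderate growth, and so does
$[g_\Psi,\E^*_s]$. As $f$ is cuspidal, the left side of \eqref{unfold} is
entire, and we may set $s=0$. On the right, $b_0=1$ and $b_j(0)=0$ for $j>0$.
Using \eqref{hecke} and \eqref{adjoint} on the left, we get
\[
\frac{2\pi}{\sqrt D}\,
\bigl\langle G+N^{-1}\Tr^{ND}_N[g_\Psi,g_1],\,f\bigr\rangle
=\frac{(2k-2)!}{(4\pi)^{2k-1}}\,L(k,f,\Psi).
\]
The form $[g_\Psi,g_1]$ has level $D$, and representatives for
$\Gamma_0(ND)\backslash\Gamma_0(N)$ also represent
$\Gamma_0(D)\backslash\SL_2(\Z)$. Its trace therefore has level $1$, and is
orthogonal to $f$ by (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first evaluate $\rho$. An integral ideal whose norm is divisible by $D$ is
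divisible by $\omega$. Hence $r_\Psi(Dn)=r_\Psi(n)$ for all $n\geq0$.

Suppose $n=0$. By (c), for each $A$ there are $2h/d(D)$ classes $B$ with
$AB\mfq$ a square, and $r_B(0)=1/2u$. Therefore
\begin{equation}\label{rho0}
\rho(mD,0)=\frac hu\,r_\Psi(m)\qquad(m\geq0).
\end{equation}

Suppose $\ell=0$ and $n=mD/N$. For each $B$, the class $A$ runs over the coset
of $B\mfq$ modulo squares. The sum of $\Psi$ over this coset is
$2h\Psi(B\mfq)/d(D)$ if $\Psi^2=1_K$, and is $0$ otherwise. Accordingly
$\rho(0,n)$ is $(h/u)\Psi(\mfq)r_\Psi(m/N)$ or $0$.

Suppose $\ell,n\geq1$. Two ideals of the same norm differ by a factor
$\mathfrak c/\overline{\mathfrak c}$, whose class is a square. So the condition
that $\mfa\mfb\mfq$ lie in a square class holds either for all pairs of ideals
of norms $\ell,n$ or for none. It always holds if $D$ is prime, by (c). Thus
$\rho(\ell,n)=d((n,D))\,\delta_1R(n)r_\Psi(\ell)$.

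Since $P_{k-1}(\pm1)=(\pm1)^{k-1}$, Lemma \ref{coeff} now reads
\begin{equation}\label{am}
a_m(G)=\frac hu\,m^{k-1}r_\Psi(m)
+m^{k-1}\sum_{1\leq n\leq mD/N}\Phi_k(n,\Psi,N).
\end{equation}
If $k>1$, then $G$ is a cusp form. If $k=1$, its constant term is
$\delta h^2/2u^2$, by \eqref{rho0}. In both cases, (d) and Lemma \ref{old} give
\[
G-\delta\,\frac{12h^2}{u^2(N-1)}\,E
=\sum_{f\in\Snew}\frac{\peter{G,f}}{\peter{f,f}}\,f .
\]
Compare the $m$-th coefficients, using \eqref{am} and Lemma \ref{new}, and
multiply by $u^2$. The result is \eqref{identity}.
\end{proof}

\section{Numerical examples}

In each of the following cases $\Snew$ is empty, so the right side of
\eqref{identity} must vanish.

\subsection{A character of order $4$}
Take $D=55$, $N=3$, $m=1$ and $k\in\{1,2\}$. The class group is cyclic of order
$4$; let $\Psi$ have order $4$. The nonzero values of $\rho_n=\rho(55-3n,n)$ are
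\[
\begin{array}{c|rrrrrrr}
n&0&2&8&10&13&17&18\\ \hline
\rho_n&4&-2&-8&4&2&-2&2
\end{array}
\]
Both $\sum\rho_n$ and $\sum\rho_n(1-6n/55)$ vanish, as they should. If
$\delta_1$ carried the condition $\Psi^2=1_K$, the right side of
\eqref{identity} would be $4$.

\subsection{The end point}
Take $D=15$, $N=m=7$ and $k=1$, and let $\Psi$ be the nontrivial character.
Then $r_\Psi(7)=0$, and the only nonzero $\Phi_1(n,\Psi,7)$ are $-2$, $4$ and
$-2$, at $n=1$, $8$ and $15$. The last value comes from \eqref{Phiend}. Formula
\eqref{Phi} would give $0$ in its place, since $r_\Psi(0)=0$.

\subsection{Old forms}
Take $D=3$, $N=2$, $m=1$ and $k=6$. The space $S_{12}(2)$ has dimension $2$ and
is spanned by old forms. The right side of \eqref{identity} is $3+9P_5(-1/3)$,
and indeed $P_5(-1/3)=-1/3$.

\end{document}
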